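\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}[1]{\,({\rm mod}\ #1)}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Moments of moments of primes via random flows]{Moments of moments of primes in arithmetic progressions via random flows}
\author{Claude}
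\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming GRH, de la Bret\`eche and Fiorilli proved lower bounds of the conjectured size for the moments of the weighted moments of primes in arithmetic progressions to a single modulus. We give a short proof of their theorem, with the same main terms and no loss in the error terms. The characters attached to a pairing of zeros are viewed as a random flow on a graph, and a union bound then settles the even and odd moments together. The pair correlation estimate of the original proof is not needed: its place is taken by the trivial bound for primes up to $q$ in a progression modulo $q$.
\end{abstract}

\maketitle

\section{Introduction}

The variance of primes in residue classes was evaluated on average over large moduli by Montgomery~\cite{M70} and Hooley~\cite{H75}. Hooley went on to predict Gaussian higher moments~\cite{H77} and to estimate the third one~\cite{H98}. For a single modulus the picture is far less complete. Under GRH, the variance is at most of the expected order on logarithmic average~\cite{H76}, although it is occasionally much larger~\cite{FM23}. Its limiting distribution was studied by Fiorilli~\cite{F15} under a linear independence hypothesis on zeros, and Leung~\cite{L24} obtained the higher moments for large moduli from a uniform prime $k$-tuple conjecture.

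De la Bret\`eche and Fiorilli~\cite{BF23} discovered that for lower bounds, GRH alone is enough. If the weights have non-negative Fourier transforms, then the explicit formula turns each moment of moments into a sum of terms of one sign, and one may keep only the terms in which the zeros cancel in pairs. The same principle applies to short intervals~\cite{BF21,BK25} and to the Chebotarev density theorem~\cite{BFJ23}. Most of the proof of the main theorem of~\cite{BF23}, which is the only proof known to us, is devoted to evaluating the terms that are kept. In this paper we show that one short probabilistic argument does this.

We keep the notation of~\cite{BF23}.\footnote{Statement numbers refer to the arXiv version of~\cite{BF23}.} Write $\widehat\eta(\xi):=\int_\R\eta(t)\e^{-2\pi i\xi t}\dd t$ and $\log_2:=\log\log$. For $\delta>0$, the class $\cS_\delta$ consists of the even differentiable functions $\eta:\R\to\R$, not identically zero, with
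$$\eta(t),\eta'(t)\ll\e^{-(\frac12+\delta)|t|},\qquad 0\leq\widehat\eta(\xi)\ll(|\xi|+1)^{-1}(\log(|\xi|+2))^{-2-\delta}.$$
The class $\cU$ consists of the bounded even integrable functions $\Phi:\R\to\R$ with $\widehat\Phi\geq0$ and $\widehat\Phi(0)>0$.\footnote{Boundedness and $\widehat\Phi(0)>0$ are tacit in~\cite{BF23}, where one divides by $\int_0^\infty\Phi$ and where $\Phi(0)>0$ is inferred from $\widehat\Phi\geq0$; Fourier inversion then also gives $|\Phi|\leq\Phi(0)$. For unbounded $\Phi$, our proof applies with $1/T$ replaced by $\int_0^\infty|\Phi(u)|\e^{-Tu/2}\dd u$ in the error terms.} For $\eta\in\cS_\delta$ and a character $\chi$ modulo $q$, let
$$\psi_\eta(x;q,a):=\sum_{m\equiv a\md q}\frac{\Lambda(m)}{m^{\frac12}}\eta\Big(\log\frac mx\Big),\qquad \psi_\eta(x,\chi):=\sum_{m\geq1}\frac{\Lambda(m)\chi(m)}{m^{\frac12}}\eta\Big(\log\frac mx\Big).$$
With $\chi_0$ the principal character, the moments, their means and their centered moments are
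\begin{align}
M_n(x,q;\eta)&:=\frac1{\phi(q)}\sum_{\substack{a\md q\\(a,q)=1}}\Big(\psi_\eta(x;q,a)-\frac{\psi_\eta(x,\chi_0)}{\phi(q)}\Big)^n,\notag\\
m_n(q;\eta)&:=\lim_{T\to\infty}\frac1T\int_0^TM_n(\e^t,q;\eta)\dd t,\label{eq:mean}\\
\cV_{s,n}(T,q;\eta,\Phi)&:=\frac1{T\int_0^\infty\Phi}\int_0^\infty\Phi\Big(\frac tT\Big)\big(M_n(\e^t,q;\eta)-m_n(q;\eta)\big)^s\dd t.\notag
\end{align}

The main terms involve the following constants. Let $g:=\eta\star\eta$, let $\gamma_0$ be Euler's constant, and put
$$\alpha:=g(0),\qquad\beta_q:=-\alpha\Big(\log(8\pi)+\gamma_0+\sum_{p\mid q}\frac{\log p}{p-1}\Big)+\int_0^\infty\frac{\e^{-\frac x2}}{1-\e^{-x}}\big(g(0)-g(x)\big)\dd x.$$
These are the numbers $\alpha(\widehat\eta^2)>0$ and $\beta_q(\widehat\eta^2)$ of~\cite{BF23}. Let $\mu_{2r}:=(2r)!/(2^rr!)$ and
$$\nu_n:=\sum_{\substack{k\geq2,\ \ell\geq0\\k+2\ell=n}}\frac{n!^2}{k!\,2^{2\ell}\ell!^2},\qquad V_n(q;\eta):=\frac{\nu_n(\alpha\log q)^n}{\phi(q)^{n+1}},\qquad\vartheta_n:=\frac{\nu_n'+\nu_n''}{\nu_n^{3/2}},$$
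where
$$\nu_n':=\sum_{\substack{k_1,k_2\geq2,\ \ell_j\geq0\\k_1+2\ell_1=k_2+2\ell_2=n\\k_1+k_2+2\ell_3=n}}\frac{n!^3}{k_1!\,k_2!\prod_{j=1}^32^{\ell_j}\ell_j!},\qquad
\nu_n'':=\frac13\sum_{\substack{k_j\geq1,\ \ell_j\geq0\\k_2+k_3+2\ell_1=n\\k_1+k_3+2\ell_2=n\\k_1+k_2+2\ell_3=n}}\frac{n!^3}{\prod_{j=1}^3k_j!\,2^{\ell_j}\ell_j!}.$$
For odd $n$ the last two sums are empty, so that $\vartheta_n=0$. We prove the following.

\begin{theorem}\label{thm:main}
Let $\delta>0$, $\eta\in\cS_\delta$ and $\Phi\in\cU$. Under GRH, there is a constant $C=C_{\delta,\eta}>0$ such that the following holds for all $q\geq3$, $T\geq1$, $n\geq2$ and $k,r\geq1$. The limit~\eqref{eq:mean} exists, $m_{2k+1}(q;\eta)\leq0$, and
\begin{equation}\label{eq:thm mean}
m_{2k}(q;\eta)\geq\mu_{2k}\Big(\frac{\alpha\log q+\beta_q}{\phi(q)}\Big)^k-\mu_{2k}\frac{(C\log q)^k}{\phi(q)^{k+1}}.
\end{equation}
Furthermore, writing $x_+:=\max(x,0)$ and
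$$R:=\Big(1-Cn\frac{\log_2q}{\log q}\Big)_+^r-\frac{(2rn)^2}{\phi(q)},$$
we have
\begin{align}
\cV_{2r,n}(T,q;\eta,\Phi)&\geq\mu_{2r}V_n(q;\eta)^rR+O_\Phi\Big(\frac{(C\log q)^{2rn}}{T\phi(q)^{2r}}\Big),\label{eq:thm even}\\
(-1)^n\cV_{2r+1,n}(T,q;\eta,\Phi)&\geq\frac{(2r+1)!}{2^r(r-1)!}\frac{\vartheta_n}{\phi(q)^{\frac12}}V_n(q;\eta)^{\frac{2r+1}2}R+O_\Phi\Big(\frac{(C\log q)^{(2r+1)n}}{T\phi(q)^{2r+1}}\Big).\label{eq:thm odd}
\end{align}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The main theorem of de la Bret\`eche and Fiorilli~\cite[Theorem 1.3]{BF23} treats large $q$, with $n\leq\log q/\log_2q$ and $r\leq\log q$. In that range
$$R=\Big(1+O_{\delta,\eta}\Big(n\frac{\log_2q}{\log q}\Big)\Big)^r+O\Big(\frac r{\log q}\Big),$$
so Theorem~\ref{thm:main} contains their statement in full.
\item It is enough to assume that $\widehat\eta\big(\frac{\rho-1/2}{2\pi i}\big)=0$ for every non-trivial zero $\rho$ off the critical line, since such zeros then contribute nothing to any sum below. This is the form of the hypothesis used for the $\Omega$-results of~\cite{BF23}.
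\end{enumerate}
\end{remark}

The difficulty lies in the centering. For each pairing of the entries of an $s\times n$ array of zeros, one has to sum over characters subject to one relation per row, while excluding the arrays in which the ordinates of some row add up to zero. In~\cite{BF23} this takes a pair correlation bound for the family $\chi_1\chi_2=\chi$, uniform in $\chi$ and in a shift (Lemma 3.3 and Proposition 3.4), the variance of the logarithm of the conductor and a multilinear mean value estimate (Lemmas 3.5 and 3.6), and separate counts of characters for the various shapes of pairings (Lemmas 6.4, 6.5 and 6.9).

We use none of these. If the characters are chosen at random subject to the relations, then each of them is uniformly distributed, and the probability of every unwanted event involving zeros can be bounded by an average over \emph{one} character. Two such averages occur. One is already needed for~\eqref{eq:thm mean}. The other is controlled by $m_2(q;\eta)$, which we bound by reading the positivity inequality in the opposite direction.

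The use of positivity, the choice of pairings and Lemma~\ref{lem:first} are due to de la Bret\`eche and Fiorilli~\cite{BF23}; that lemma rests on computations from~\cite[Propositions 3.3 and 3.4]{FM13} and~\cite[Lemma 3.2]{F15}. Centering by deleting a constant term is done for $n=2$ in~\cite{BFJ23}. Lemma~\ref{lem:second} is a weighted form of a theorem of Hooley~\cite{H76}, which in~\cite[Lemma 7.1]{BF23} is deduced from the pair correlation bound, and controlling multiplicities with the Fej\'er kernel goes back to Montgomery~\cite{M73}. The parametrization of flows by a spanning forest is classical (see Tutte~\cite{T54}). We prove all of these facts below. Apart from the estimates of Chebyshev and Mertens, we quote only Weil's explicit formula.

\section{Explicit formula and positivity}\label{sec:explicit}

In this section we reduce Theorem~\ref{thm:main} to lower bounds for two sums over zeros. From now on GRH is assumed, $q\geq3$ and $N:=\phi(q)$. Implied constants may depend on $\delta$ and $\eta$. So may $C$, whose value can increase from line to line.

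Let $\chi\neq\chi_0$ be induced by the primitive character $\chi^*$ modulo $q_\chi$, and define $\kappa\in\{0,1\}$ by $\chi(-1)=(-1)^\kappa$. Let $F$ be differentiable, with $F(x),F'(x)\ll\e^{-\sigma|x|}$ for some $\sigma>\frac12$. Weil's formula~\cite[Theorem 12.13]{MV07} states that
\begin{equation}\label{eq:weil}
\begin{split}
\sum_{\gamma_\chi}\widehat F\Big(\frac{\gamma_\chi}{2\pi}\Big)={}&\Big(\log\frac{q_\chi}\pi+\frac{\Gamma'}\Gamma\Big(\frac14+\frac\kappa2\Big)\Big)F(0)\\
&+\int_0^\infty\frac{\e^{-(\frac12+\kappa)x}}{1-\e^{-2x}}\big(2F(0)-F(x)-F(-x)\big)\dd x\\
&-\sum_{m\geq1}\frac{\Lambda(m)}{m^{\frac12}}\big(\chi^*(m)F(-\log m)+\overline{\chi^*}(m)F(\log m)\big).
\end{split}
\end{equation}
Here $\frac12+i\gamma_\chi$ runs over the non-trivial zeros of $L(\,\cdot\,,\chi)$, with multiplicity and in order of increasing $|\gamma_\chi|$.

A \emph{label} is a pair $\omega=(\chi,\gamma)$, with $\chi$ a character modulo $q$ and $\gamma\in\R$. Its conjugate is $\overline\omega:=(\overline\chi,-\gamma)$. Let ${\rm ord}(\omega)$ be the order of vanishing of $L(\,\cdot\,,\chi)$ at $\frac12+i\gamma$ if $\chi\neq\chi_0$, and $0$ if $\chi=\chi_0$. We put
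$$c(\omega):={\rm ord}(\omega)\,\widehat\eta\Big(\frac\gamma{2\pi}\Big),\qquad f_\chi(t):=\sum_\gamma c(\chi,\gamma)\e^{i\gamma t},$$
and note that $c(\overline\omega)=c(\omega)\geq0$.

\begin{lemma}\label{lem:explicit}
For $\chi\neq\chi_0$ and $t\geq0$, we have
$$\psi_\eta(\e^t,\chi)=-f_\chi(t)+O(\e^{-\frac t2}\log q),\qquad\sum_\gamma c(\chi,\gamma)\ll\log q.$$
\end{lemma}

\begin{proof}
With $F(x)=\eta(x+t)$, the left side of~\eqref{eq:weil} is $f_\chi(t)$. On the right, the first term and the terms with $F(\log m)$ contribute $O(\e^{-t/2}\log q)$. The integral is $O(\e^{-t/2})$: on $[0,1]$ we use the mean value theorem, and on $[1,\infty)$ the inequality
$$\e^{-\frac x2}|\eta(t\pm x)|\ll\e^{-\frac t2}\e^{-\delta|t\pm x|}\qquad(x\geq0).$$
What remains is $-\psi_\eta(\e^t,\chi^*)$. By the same inequality, replacing $\chi^*$ with $\chi$ costs
$$\ll\e^{-\frac t2}\sum_{p\mid q}\log p\sum_{j\geq1}\e^{-\delta|t-j\log p|}\ll\e^{-\frac t2}\log q.$$
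This proves the first estimate. The second is the case $t=0$, since $\psi_\eta(1,\chi)\ll1$.
\end{proof}

By a \emph{positive series} we mean an absolutely convergent series $P(t)=\sum_{\lambda\in\R}a_\lambda\e^{i\lambda t}$ with $a_\lambda=a_{-\lambda}\geq0$. This class is stable under products and under deletion of the constant term $a_0$. Termwise integration shows that $\frac1T\int_0^TP\to a_0$ as $T\to\infty$. As $P$ is even, it also gives, for $\Phi\in\cU$ and $T>0$,
\begin{equation}\label{eq:positivity}
\frac1{T\int_0^\infty\Phi}\int_0^\infty\Phi\Big(\frac tT\Big)P(t)\dd t=\sum_\lambda a_\lambda\frac{\widehat\Phi(T\lambda/2\pi)}{\widehat\Phi(0)}\geq a_0.
\end{equation}

A row of labels $(\chi_j,\gamma_j)_{1\leq j\leq n}$ is \emph{balanced} if $\chi_1\cdots\chi_n=\chi_0$, and its \emph{frequency} is $\gamma_1+\dots+\gamma_n$. The \emph{weight} of a row or of an array of labels is the product of $c(\omega)$ over its entries. Let $Z_n$ be the total weight of the balanced rows of length $n$ and frequency zero. Let $Z_{s,n}$ be the total weight of the $s\times n$ arrays whose rows are balanced and have non-zero frequencies adding up to zero.

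\begin{proposition}\label{prop:reduction}
For $s,n\geq2$, the limit~\eqref{eq:mean} exists and equals $(-1)^nZ_n/N^n$. For $\Phi\in\cU$ and $T\geq1$, we have
$$(-1)^{sn}\cV_{s,n}(T,q;\eta,\Phi)\geq\frac{Z_{s,n}}{N^{sn}}+O_\Phi\Big(\frac{(C\log q)^{sn}}{TN^s}\Big).$$
\end{proposition}

\begin{proof}
The function
$$P_n(t):=\frac1{N^n}\sum_{\chi_1\cdots\chi_n=\chi_0}f_{\chi_1}(t)\cdots f_{\chi_n}(t)$$
is a positive series with constant term $Z_n/N^n$, and $|P_n(t)|\leq(C\log q)^n/N$. By orthogonality, $M_n(\e^t,q;\eta)$ is given by the same expression with $\psi_\eta(\e^t,\chi)$ in place of $f_\chi(t)$ for each $\chi\neq\chi_0$. Hence Lemma~\ref{lem:explicit} gives, for $t\geq0$,
\begin{equation}\label{eq:MP}
(-1)^nM_n(\e^t,q;\eta)=P_n(t)+O\Big(\e^{-\frac t2}\frac{(C\log q)^n}N\Big).
\end{equation}
The first assertion follows. Subtracting the means and taking $s$-th powers, we get
$$(-1)^{sn}\big(M_n(\e^t,q;\eta)-m_n(q;\eta)\big)^s=\Big(P_n(t)-\frac{Z_n}{N^n}\Big)^s+O\Big(\e^{-\frac t2}\frac{(C\log q)^{sn}}{N^s}\Big).$$
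The main term is a positive series with constant term $Z_{s,n}/N^{sn}$, and we apply~\eqref{eq:positivity} to it. For the error term, we use $\int_0^\infty|\Phi(t/T)|\e^{-t/2}\dd t\leq2\sup|\Phi|$.
\end{proof}

\section{Two averages over characters}\label{sec:averages}

Here we collect all the arithmetic information that we need about zeros. Define
$$w(\omega):={\rm ord}(\omega)\,\widehat\eta\Big(\frac\gamma{2\pi}\Big)^2,\qquad b(\chi):=\sum_\gamma w(\chi,\gamma).$$
Since ${\rm ord}(\omega)$ is an integer and $\widehat\eta$ is bounded, we have $w(\omega)\leq c(\omega)^2$ and $w(\omega)\ll c(\omega)$.

\begin{lemma}\label{lem:first}
We have $b(\chi)\leq\alpha\log q+C$ for every $\chi$, and
$$\frac1N\sum_\chi b(\chi)=\alpha\log q+\beta_q+O\Big(\frac{\log q}N\Big).$$
\end{lemma}

\begin{proof}
The function $g$ is even, $\widehat g=\widehat\eta^2$, and $g(x),g'(x)\ll\e^{-(1+\delta)|x|/2}$. With $F=g$, the left side of~\eqref{eq:weil} is $b(\chi)$ and the right side is $\alpha\log q_\chi+O(1)$. This gives the first claim.

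For $\chi=\chi_0$, with $q_\chi=1$ and $\chi^*=1$, the right side is $O(1)$. We may therefore average it over all characters, at a cost $O(1/N)$. For $d\mid q$, exactly $\phi(q/d)$ characters satisfy $d\mid q/q_\chi$, so
$$\sum_\chi\log\frac q{q_\chi}=\sum_{d\mid q}\Lambda(d)\phi\Big(\frac qd\Big)=N\sum_{p\mid q}\frac{\log p}{p-1}.$$
Half of the characters are odd, and $\frac{\Gamma'}\Gamma(\frac14)+\frac{\Gamma'}\Gamma(\frac34)=-2\gamma_0-2\log8$. Thus the first two terms on the right of~\eqref{eq:weil} have average $\alpha\log q+\beta_q$.

Finally, let $q_p$ be the largest divisor of $q$ coprime to the prime $p$. As $\chi^*(p)=0$ unless $q_\chi\mid q_p$, the sum $\sum_\chi\chi^*(p^j)$ vanishes unless $p^j\equiv1\md{q_p}$, in which case it equals $\phi(q_p)\leq p^j$. Separating $p\mid q$ from $p\nmid q$, we see that the last term of~\eqref{eq:weil}, summed over $\chi$, is
\[\ll\sum_{p\mid q}\sum_{j\geq1}\frac{\log p}{p^{j\delta/2}}+N\sum_{\ell\geq1}\frac{\log(1+\ell q)}{(\ell q)^{1+\delta/2}}\ll\log q.\qedhere\]
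\end{proof}

For the second average we use~\eqref{eq:positivity} as an upper bound for a constant term.

\begin{lemma}\label{lem:second}
We have $\sum_\omega w(\omega)^2\ll N\log q$.
\end{lemma}

\begin{proof}
Let $1\leq x\leq q$. The term of index $m$ in $\psi_\eta(x;q,a)$ is $\ll x^{-1/2}\Lambda(m)\min(1,x/m)^{1+\delta}$. The sum of this majorant over all $m$ is $\ll x^{1/2}$, by Chebyshev's bound. Its sum over one class modulo $q$ is
$$\ll x^{-\frac12}\Big(\log q+\sum_{\ell\geq1}\frac{\log(\ell q+q)}{\ell^{1+\delta}}\Big)\ll x^{-\frac12}\log q.$$
A variance is at most the corresponding mean square, so
$$M_2(x,q;\eta)\leq\frac1N\max_a|\psi_\eta(x;q,a)|\sum_{a\md q}|\psi_\eta(x;q,a)|\ll\frac{\log q}N.$$
Now apply~\eqref{eq:positivity} to $P_2$, with $T=\log q$ and $\Phi(u)=(1-|u|)_+\in\cU$. By~\eqref{eq:MP},
$$\frac1{N^2}\sum_\omega c(\omega)^2=\frac{Z_2}{N^2}\ll\frac1{\log q}\int_0^{\log q}\frac{\log q+\e^{-\frac t2}(\log q)^2}N\dd t\ll\frac{\log q}N.$$
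It remains to recall that $w(\omega)\ll c(\omega)$.
\end{proof}

By Mertens' estimate, $\sum_{p\mid q}\frac{\log p}{p-1}\ll\log_2q$, and hence $\beta_q\ll\log_2q$. In view of the two lemmas, we can fix $B:=\alpha\log q+C_1$ and $\eps:=C_2\log_2q/\log q$, with $C_1,C_2>0$ depending only on $\delta$ and $\eta$, so that
\begin{equation}\label{eq:input}
\max_\chi\frac{b(\chi)}B\leq1,\qquad\frac1N\sum_\chi\Big(1-\frac{b(\chi)}B\Big)\leq\eps,\qquad\frac1N\sum_\chi\sum_\gamma\frac{w(\chi,\gamma)^2}{B^2}\leq\eps.
\end{equation}

\section{Matchings and the mean of moments}\label{sec:mean}

We now describe the arrays that will be kept in $Z_n$ and $Z_{s,n}$, and deal with the case of a single row.

A \emph{matching} is a partition $\pi$ of the cells $\{1,\dots,s\}\times\{1,\dots,n\}$ into $E=sn/2$ pairs, called \emph{edges}. A \emph{labelling} of $\pi$ assigns a label $\omega_e=(\chi_e,\gamma_e)$ to each edge $e$. It defines an array, with $\omega_e$ in the lexicographically first cell of $e$ and $\overline{\omega_e}$ in the other. The frequencies of the rows of this array add up to zero, and its weight is
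\begin{equation}\label{eq:weight}
\prod_ec(\omega_e)^2\geq\prod_ew(\omega_e).
\end{equation}
The labelling is \emph{separated} if $\omega_f\notin\{\omega_e,\overline{\omega_e}\}$ for all edges $e\neq f$. In that case two cells form an edge exactly when their entries are conjugate. Consequently, an array comes from at most one matching with a separated labelling, and the contributions of different matchings can be added.

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
Proposition~\ref{prop:reduction} shows that the limit~\eqref{eq:mean} exists and that $m_{2k+1}(q;\eta)\leq0$. A single row of length $2k$ has $\mu_{2k}$ matchings, and every labelling gives a balanced row of frequency zero. For each matching, at most $k^2N^{k-1}$ choices of $(\chi_e)$ have $\chi_f\in\{\chi_e,\overline{\chi_e}\}$ for some $e\neq f$. All other choices give separated labellings. By~\eqref{eq:weight} and~\eqref{eq:input},
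$$m_{2k}(q;\eta)=\frac{Z_{2k}}{N^{2k}}\geq\frac{\mu_{2k}}{N^{2k}}\Big(\Big(\sum_\chi b(\chi)\Big)^k-k^2N^{k-1}B^k\Big).$$
Lemma~\ref{lem:first} gives $\big(\frac1N\sum_\chi b(\chi)\big)^k=(\alpha\log q+\beta_q)^k+O((C\log q)^k/N)$, and~\eqref{eq:thm mean} follows.
\end{proof}

\section{Random flows and moments of moments}\label{sec:flows}

It remains to bound $Z_{s,n}$ from below. We regard a matching as a multigraph whose vertices are the $s$ rows. An edge is a \emph{loop} if its two cells are in the same row, and a \emph{link} otherwise. A \emph{flow} is a choice of characters $(\chi_e)$ for which all rows are balanced.

\begin{lemma}\label{lem:flow}
A matching with $r$ connected components has $N^{E-s+r}$ flows. Let $D$ be a set of edges whose deletion disconnects no component. For a uniformly random flow, the characters $\chi_e$ with $e\in D$ are independent and uniformly distributed.
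\end{lemma}

\begin{proof}
In each component, take a spanning tree that avoids $D$. Assign arbitrary characters to the $E-s+r$ edges outside these trees. Removing leaves one at a time, we see that there is exactly one way to choose the characters on a tree so that all its rows but the last are balanced. The last row is then balanced too, because the product of all the characters in a component is $\prod\chi_e\overline{\chi_e}=\chi_0$. Thus the flows correspond bijectively to the assignments outside the trees, and both claims follow.
\end{proof}

\begin{definition}\label{def:F}
For $s,n\geq2$, let $F_{s,n}$ be the set of matchings with exactly $\lfloor s/2\rfloor$ connected components in which every row meets at least two links.
\end{definition}

All components of such a matching have two rows, except that one of them has three rows when $s$ is odd. The next proposition is the main step of the proof.

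\begin{proposition}\label{prop:main}
For $s,n\geq2$, with $r=\lfloor s/2\rfloor$ and $E=sn/2$, we have
$$Z_{s,n}\geq|F_{s,n}|\,N^{E-s+r}(\alpha\log q)^E\Big((1-6n\eps)_+^r-\frac{E^2}N\Big).$$
\end{proposition}

\begin{proof}
Fix $\pi\in F_{s,n}$ and choose a flow $(\chi_e)$ uniformly at random. Then, independently for each edge $e$, set $\gamma_e=\gamma$ with probability $w(\chi_e,\gamma)/B$, and leave $e$ \emph{blank} with the remaining probability $1-b(\chi_e)/B$. Call the outcome \emph{good} if no edge is blank, the labelling is separated, and no row has frequency zero. A labelling with balanced rows occurs with probability $N^{-(E-s+r)}B^{-E}\prod_ew(\omega_e)$. By Section~\ref{sec:mean},
$$Z_{s,n}\geq N^{E-s+r}B^E\sum_{\pi\in F_{s,n}}\mathbb P_\pi(\text{good}).$$
As $B\geq\alpha\log q$, it is enough to prove that
\begin{equation}\label{eq:good}
\mathbb P_\pi(\text{good})\geq(1-6n\eps)_+^r-\frac{E^2}N.
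\end{equation}

Call a pair of edges \emph{critical} if it is the set of all links meeting some row. A component has at most three rows, so it can only be disconnected by isolating a row. Hence neither a single edge nor a non-critical pair disconnects a component. By Lemma~\ref{lem:flow}, each $\chi_e$ is uniformly distributed, and $\chi_e,\chi_f$ are independent when the pair $\{e,f\}$ is not critical. In particular,
\begin{equation}\label{eq:collision}
\mathbb P_\pi\big(\chi_f\in\{\chi_e,\overline{\chi_e}\}\text{ for some non-critical pair }\{e,f\}\big)\leq\binom E2\frac2N\leq\frac{E^2}N.
\end{equation}

Say that a component \emph{fails} if one of its edges is blank, or if none is blank and one of the following equations holds in it: a row has frequency zero, or $\gamma_f=\pm\gamma_e$ for a critical pair $\{e,f\}$. The component has at most $3n/2$ edges, and by~\eqref{eq:input} each is blank with probability at most $\eps$. It has at most three rows and three critical pairs, so there are at most nine equations. Since every row meets at least two links, each equation can be written as $\gamma_f=z\pm\gamma_e$, where $e\neq f$ and $z$ depends only on the ordinates of the other edges. Conditionally on the flow and on those ordinates, its probability is
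$$\sum_\gamma\frac{w(\chi_e,\gamma)\,w(\chi_f,z\pm\gamma)}{B^2}\leq\frac12\sum_\gamma\frac{w(\chi_e,\gamma)^2}{B^2}+\frac12\sum_\gamma\frac{w(\chi_f,\gamma)^2}{B^2}.$$
The right side is free of $z$, and each of its two terms involves one uniformly distributed character. By~\eqref{eq:input}, its expectation is at most $\eps$. The component therefore fails with probability at most $(\frac32n+9)\eps\leq6n\eps$.

A flow on $\pi$ is an arbitrary choice of one flow on each component, so the $r$ components are independent. Thus, with probability at least $(1-6n\eps)_+^r$, none of them fails. If in addition the event in~\eqref{eq:collision} does not occur, then the outcome is good. This proves~\eqref{eq:good}.
\end{proof}

\begin{remark}
The characters of a critical pair are always equal or conjugate, and for $n=2$ every row gives such a pair. One therefore cannot separate all edges by their characters, as is required in~\cite[Lemma 6.5]{BF23}. This is why critical pairs are separated by their ordinates above.
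\end{remark}

Finally we count the matchings, recovering~\cite[Lemmas 6.7 and 6.11]{BF23}.

\begin{lemma}\label{lem:count}
For $r\geq1$ and $n\geq2$, we have
$$|F_{2r,n}|=\mu_{2r}\nu_n^r,\qquad|F_{2r+1,n}|=\frac{(2r+1)!}{2^r(r-1)!}\,\vartheta_n\nu_n^{\frac{2r+1}2}.$$
\end{lemma}

\begin{proof}
Consider the matchings on $v$ rows with $\ell_i$ loops in row $i$ and $k_{ij}$ links between rows $i$ and $j$, where $2\ell_i+\sum_{j\neq i}k_{ij}=n$ for all $i$. The $n!^v$ permutations of the cells that preserve each row act transitively on them, with stabilizers of order $\prod_i2^{\ell_i}\ell_i!\prod_{i<j}k_{ij}!$. For $v=2$, summing over $k_{12}\geq2$ gives $|F_{2,n}|=\nu_n$. For $v=3$, either one of the three numbers $k_{ij}$ vanishes and the other two are at least $2$, or all three are positive. This gives $|F_{3,n}|=3\nu_n'+3\nu_n''$. Splitting the rows into components, we conclude that
$$|F_{2r,n}|=\mu_{2r}|F_{2,n}|^r,\qquad|F_{2r+1,n}|=\binom{2r+1}3\mu_{2r-2}|F_{2,n}|^{r-1}|F_{3,n}|,$$
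which are the stated formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
Let $s\in\{2r,2r+1\}$, so that $E\leq2rn$, and take $C\geq6C_2$. By Proposition~\ref{prop:main} and the definition of $V_n(q;\eta)$,
$$\frac{Z_{s,n}}{N^{sn}}\geq\frac{|F_{s,n}|}{\nu_n^{s/2}}\,N^{r-\frac s2}\,V_n(q;\eta)^{\frac s2}R.$$
Inserting Lemma~\ref{lem:count} and applying Proposition~\ref{prop:reduction}, we obtain~\eqref{eq:thm even} and~\eqref{eq:thm odd}.
\end{proof}

\end{document}
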